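\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wid}{\mathrm{wid}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{Necessary and sufficient assumptions for\\ honest calibration assessment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honest confidence bands for the calibration curve of probability predictions can be narrow if the curve is assumed to be isotonic, and cannot be narrow if it is arbitrary. We determine exactly which assumptions suffice. For any class of binary regression functions on any covariate space, honest bands whose mean width vanishes uniformly over the covariate distribution exist if and only if the class has no spikes, a combinatorial condition. A likelihood ratio band then always works. If the integrated Hellinger modulus of continuity of the class has order $\omega(n)$, the optimal width lies between $\omega(n)$ and $\omega\{1/\omega(n)\}$, up to logarithmic factors. Thus a modulus $n^{-\gamma}$ guarantees a width of about $n^{-\gamma^2}$. For every rate $\omega$ we construct a class that attains the upper end, while pointwise intervals attain the lower end for every convex class. In an application, we show that monotonicity is necessary among all assumptions on continuous calibration curves that are invariant under increasing transformations of the predictions.
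\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that independent outcomes $Y_1,\dots,Y_n\in\{0,1\}$ are observed at covariate values $x_1,\dots,x_n$ in an arbitrary set $\X$, and that $\Prob(Y_i=1)=p(x_i)$. All that is known about $p$ is that it belongs to a given nonempty class $\F$ of functions from $\X$ to $[0,1]$. A band is a pair $(L,U)$ of data-dependent, possibly randomized functions on $\X$. Fix $\alpha\in(0,1/4]$. The band is \emph{honest} if
\begin{equation}
\label{eq:honest}
\Prob\{L\le p\le U \text{ on } \X\}\ge 1-\alpha
\end{equation}
for all $p\in\F$ and all $x_1,\dots,x_n$. It is \emph{pointwise honest} if \eqref{eq:honest} is replaced by the weaker requirement that $\Prob\{L(x)\le p(x)\le U(x)\}\ge1-\alpha$ for each $x\in\X$.

In the motivating case, $x_i\in[0,1]$ is a predicted probability and $p$ is the calibration curve. A narrow honest band around the diagonal is positive evidence of calibration, which a classical goodness-of-fit test cannot supply. \citet{DDHPZ} construct such bands when $\F$ consists of the isotonic functions. Some assumption is unavoidable, since the widths do not vanish when $\F$ is unrestricted \citep{Barber2020,Gupta2020,LeeBarber2021}. Between isotonicity and no assumption lie many candidates, such as bounded variation, unimodality, smoothness, or the parametric curves of \citet{Nattino2014}. We ask which assumptions permit narrow honest bands, and how narrow the bands can be.

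The distribution of the predictions is not under the assessor's control, so we measure width uniformly over it. Let $X_1,\dots,X_{n+1}$ be independent with distribution $P$, compute the band from outcomes observed at $X_1,\dots,X_n$, and put
\[
\wid(P,p)=\E\{U(X_{n+1})-L(X_{n+1})\}^+,\qquad
W_n=\inf_{(L,U)\text{ honest}}\ \sup_{P,\ p\in\F}\wid(P,p).
\]
Let $V_n\le W_n$ be the corresponding infimum over pointwise honest bands. Throughout, $P$ ranges over the distributions with finite support. This only serves to avoid questions of measurability: our upper bounds hold for any $P$ for which the expectations are defined.

An \emph{$(m,\epsilon,\eta)$-star} with centre $p\in\F$ consists of points $z_1,\dots,z_m\in\X$ and functions $q_1,\dots,q_m\in\F$ such that
\begin{equation}
\label{eq:star}
|q_i(z_i)-p(z_i)|>\epsilon,\qquad |q_i(z_j)-p(z_j)|\le\eta\quad (j\ne i).
\end{equation}
The points are distinct if $\eta\le\epsilon$. We say that $\F$ has \emph{spikes} of height $\epsilon>0$ if it contains an $(m,\epsilon,\eta)$-star for every $m\ge1$ and every $\eta>0$.

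Our first main result, Theorem~\ref{thm:dichotomy}, is that $W_n\to0$ if and only if $\F$ has no spikes of any height. No convexity, entropy or topological condition is imposed on $\F$. The same criterion decides whether $V_n\to0$. Hence any assumption that yields shrinking pointwise intervals also yields shrinking simultaneous bands, however large $\X$ is.

Our second main result, Theorem~\ref{thm:rates}, is quantitative. The two-point method gives a lower bound on the width in terms of a modulus of continuity $w$ of the class. If $w$ has the order of a rate function $\omega$, we prove that
\begin{equation}
\label{eq:law}
\omega(n)\ \lesssim\ V_n\ \le\ W_n\ \lesssim\ \omega\Bigl\{\frac{1}{\omega(n/\log^2n)}\Bigr\}.
\end{equation}
The composition of $\omega$ with itself cannot be avoided: for every $\omega$ there is a class with modulus of order $\omega$ and $V_n\gtrsim\omega\{1/\omega(n)\}$. For convex classes, $V_n$ has the order of $w(n)$. Section~\ref{sec:application} applies these results to calibration curves and shows in what sense the monotonicity assumption of \citet{DDHPZ} is necessary.

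Earlier constructions of honest bands exploit a particular shape constraint \citep{Duembgen2003,YangBarber2019,DDHPZ}. The general theory of confidence intervals through moduli of continuity treats one linear functional over a convex class or a finite union of convex classes \citep{Donoho1994,Low1997,CaiLow2004,JN2009,AK2018}, and \citet{CLX2013} use a local modulus under shape constraints. It is known from sparse regression that mixtures can give stronger lower bounds than pairs of hypotheses \citep{CaiGuo2017}. Theorem~\ref{thm:rates} determines how large this discrepancy can be in the present problem. Classes in which $p$ can be estimated are characterized by scale-sensitive shattering dimensions \citep{Alon1997,DT2026}, but estimability does not suffice for honest bands. Stars originate in learning theory \citep{HannekeYang2015,Foster2020}, and Section~\ref{sec:relation} discusses that work. To our knowledge, neither a criterion for honest bands over arbitrary classes nor the law \eqref{eq:law} was known before.

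\section{Construction of the confidence bands}
\label{sec:construction}

Let $h^2(a,b)=1-\sqrt{ab}-\sqrt{(1-a)(1-b)}$ be the squared Hellinger distance between two Bernoulli distributions, and let $d_P^2(p,q)=\int h^2(p,q)\,dP$. For $t>0$ define
\[
\Delta_{P,p,t}(x)=\sup\{|q(x)-p(x)|\colon q\in\F,\ d_P^2(p,q)\le 1/t\}.
\]
This is how far the value at $x$ can be moved by a single alternative that is hard to tell from $p$ with $t$ observations. The \emph{integrated Hellinger modulus} of $\F$ is the nonincreasing function
\[
w(t)=\sup_{p\in\F}w(t,p),\qquad w(t,p)=\sup_P\int\Delta_{P,p,t}\,dP .
\]

Our first band is defined for every class. For $y\in\{0,1\}^n$ let
\[
\ell_q(y)=\prod_{i=1}^n q(x_i)^{y_i}\{1-q(x_i)\}^{1-y_i},\qquad
\ell^*(y)=\sup_{q\in\F}\ell_q(y),\qquad S=\sum_y\ell^*(y)\ge1 .
\]
With $\mathcal Y=(Y_i)_{i=1}^n$, the set $\mathcal C=\{q\in\F\colon \ell_q(\mathcal Y)\ge\alpha\,\ell^*(\mathcal Y)/S\}$ is nonempty, and we put
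\begin{equation}
\label{eq:band}
L(x)=\inf_{q\in\mathcal C}q(x),\qquad U(x)=\sup_{q\in\mathcal C}q(x).
\end{equation}
The normalization $S$ is due to \citet{Shtarkov1987}, and the coverage of such likelihood ratio sets is familiar from \citet{WRB2020}. The issue here is the width.

Let $N_n(\epsilon)$ be the smallest number such that, for any $x_1,\dots,x_n$, the class $\F$ can be partitioned into at most $N_n(\epsilon)$ cells within which any two functions differ by at most $\epsilon$ at each $x_i$. Set
\[
D_n=\inf_{\epsilon>0}\{\log N_n(\epsilon)+2n\epsilon\},\qquad R_n=3D_n+\log(n^2/\alpha)+1 .
\]

\begin{theorem}
\label{thm:band}
For every class $\F$, the band \eqref{eq:band} is honest, and for all $P$ and all $p\in\F$,
\[
\wid(P,p)\le 2w(n/R_n,p)+1/n .
\]
\end{theorem}

For convex $\F$ we use a second construction. It combines the affine bounds of \citet{JN2009} with the leave-one-out device of \citet{HLW1994}. To compute the bounds at $x$, list $x_1,\dots,x_n,x$ as $z_1,\dots,z_{n+1}$, in an order that depends only on the multiset of these points, and break ties uniformly at random. Let $i$ be the position of $x$, and let $Y_j'$ be the outcome observed at position $j\ne i$. Let $\mathcal T\subset[0,1]^{n+1}$ be the closure of $\{(q(z_j))_{j=1}^{n+1}\colon q\in\F\}$, and let $\kappa=\log(2/\alpha)$. For a sign $s\in\{-1,1\}$ and parameters $a>0$ and $b=(b_j)_{j\ne i}\in\real^n$, define
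\[
\Lambda_i(a,b,q)=a\sum_{j\ne i}\log(1-q_j+q_je^{b_j/a}),\qquad
B_{is}=\max_{q\in\mathcal T}\{sq_i+\Lambda_i(a,b,q)\}+a\kappa-\sum_{j\ne i}b_jY'_j .
\]
The bounds are
\begin{equation}
\label{eq:affine}
L(x)=-B_{i,-1},\qquad U(x)=B_{i,1}.
\end{equation}
Each pair $(i,s)$ has its own parameters $(a^{is},b^{is})$. They depend only on $z_1,\dots,z_{n+1}$ and are chosen to minimize, up to an arbitrarily small error, the convex function
\begin{equation}
\label{eq:program}
\max_{p\in\mathcal T}\sum_{i,s}\max_{q\in\mathcal T}G_{is}(a^{is},b^{is};p,q),
\end{equation}
where
\[
G_{is}(a,b;p,q)=s(q_i-p_i)+\Lambda_i(a,b,q)-\sum_{j\ne i}b_jp_j+a(\kappa+1).
\]
The parameters are optimized jointly because the worst case at each point separately can be uninformative. An isotonic function, for instance, may jump at any given point, but it cannot have large jumps at many points.

\section{Relation to \citet{Foster2020}}
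\label{sec:relation}

If all functions in $\F$ take values in $\{0,1\}$, the outcomes are free of noise. The largest $m$ in \eqref{eq:star} is then, for $\epsilon,\eta<1$, the star number of \citet{HannekeYang2015}. It governs how often a classifier that may never err has to abstain \citep{ElYanivWiener2010,Hanneke2016,Jiang2026}; see \citet{Gelbhart2019} for related results on classification with noise.

For contextual bandits, \citet{Foster2020} introduce a star number for real-valued classes. It is based on stars whose squared off-diagonal deviations sum to at most $\epsilon^2$ for each $i$. For uniform Glivenko--Cantelli classes, they bound the disagreement coefficient, which is a supremum of the quantities $P(A)\epsilon^2/r^2$ below, by a multiple of the squared star number. They suggest that the square can be improved. The next lemma, with $\eta=\epsilon$, gives a linear bound.

\begin{lemma}
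\label{lem:thinning}
Let $p\in\F$ and $\epsilon,\eta,r>0$. Let $A$ be the set of all $x$ for which some $q\in\F$ satisfies $|q(x)-p(x)|>\epsilon$ and $\int(q-p)^2\,dP\le r^2$. If $P(A)>0$, there is an $(m,\epsilon,\eta)$-star with centre $p$ such that
\[
m\ge\frac{P(A)\eta^2}{4r^2},\qquad \sum_{j\ne i}\{q_i(z_j)-p(z_j)\}^2\le\eta^2\quad(i=1,\dots,m).
\]
\end{lemma}

This links spikes to the modulus.

\begin{proposition}
\label{prop:modulus}
The class $\F$ has no spikes if and only if $w(t)\to0$ as $t\to\infty$.
\end{proposition}

The modulus concerns one alternative at a time, whereas a band must exclude all alternatives at once. In Theorem~\ref{thm:band} this is the role of $R_n$. We do not have to assume an entropy bound to control it, because the absence of stars implies one.

\begin{lemma}
\label{lem:entropy}
If $\F$ contains no $(m,\epsilon,\eta)$-star, then for all $n\ge2$,
\[
\log N_n(\epsilon)\le 2m\lceil\log_2n\rceil\log\{n(1+1/\eta)\}.
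\]
\end{lemma}

The proof uses approximate versions of the version space compression sets of \citet{ElYanivWiener2010}.

\section{Theoretical properties of the confidence bands}
\label{sec:theory}

We begin with the question of existence.

\begin{theorem}
\label{thm:dichotomy}
For every set $\X$ and every nonempty class $\F\subset[0,1]^\X$, the following are equivalent:

\noindent (i) The class $\F$ has no spikes.

\noindent (ii) The band \eqref{eq:band} satisfies $\sup_{P,p}\wid(P,p)\to0$.

\noindent (iii) $W_n\to0$.

\noindent (iv) $\inf_nV_n=0$.

\noindent If $\F$ has spikes of height $\epsilon$, then $V_n\ge(1-2\alpha)\epsilon$ for all $n$.
\end{theorem}

Call $\omega\colon(0,\infty)\to(0,1]$ a \emph{rate} if $\omega=1$ on $(0,1]$, $\omega$ is nonincreasing with limit zero, and $t\omega(t)$ is nondecreasing. Examples are $\min(1,Ct^{-\gamma})$ with $C\ge1$ and $0<\gamma\le1$. Any modulus that tends to zero is bounded by a rate, namely by the maximum of $\min(1,1/t)$ and $\sup_{s>0}w(s)\min(1,s/t)$.

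\begin{theorem}
\label{thm:rates}
There are an absolute constant $C$ and a constant $C_\alpha$ depending only on $\alpha$ for which the following statements hold.

\noindent (i) For every class $\F$ and all $n\ge1$,
\[
W_n\ge V_n\ge w(32n)/4 .
\]

\noindent (ii) If $w\le\omega$ for a rate $\omega$, then for all $n\ge3$ the band \eqref{eq:band} satisfies
\[
W_n\le\sup_{P,p}\wid(P,p)\le C_\alpha\,\omega\Bigl\{\frac1{\omega(n/\log^2n)}\Bigr\}.
\]

\noindent (iii) For every rate $\omega$ there is a class $\F$ on $\X=[0,1)$ such that $\omega/2\le w\le C\omega$ on $[1,\infty)$ and, for all $n\ge1$,
\[
W_n\ge V_n\ge\frac1{128}\,\omega\Bigl\{\frac1{\omega(n)}\Bigr\}.
\]

\noindent (iv) If $\F$ is convex, the band \eqref{eq:affine} is pointwise honest, and for all $n\ge1$,
\[
w(n)/128\le V_n\le\{4+\log(2/\alpha)\}\,w(n).
\]
\end{theorem}

A rate satisfies $\omega(t/c)\le c\,\omega(t)$ for $c\ge1$. Hence the bounds in parts~(ii) and~(iii) differ by a factor of order at most $\log^2n$. If $w(t)$ has order $t^{-\gamma}$ with $0<\gamma\le1$, then
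\[
n^{-\gamma}\lesssim V_n\le W_n\lesssim(n/\log^2n)^{-\gamma^2},
\]
and the exponent $\gamma^2$ is the best possible for every $\gamma$. If $w(t)$ has order $1/\log t$, the best guarantee has order $1/\log\log n$.

The composition arises as follows. With $n$ observations, $p$ can be located within squared Hellinger distance about $\omega(n)$. Against a single alternative, this accuracy needs only $1/\omega(n)$ observations. Part~(iii) shows that the data may contain no further information about $p(x)$. In the class constructed there, each function has one exceptional value, followed by a small oscillation that reveals its location. Any given oscillation is easily detected, but a random one is not.

All lower bounds remain true if $P$ is known and coverage is required only on average over $X_1,\dots,X_n$. The upper bounds extend to outcomes in $[0,1]$ with mean $p(x_i)$, on replacing each outcome by a Bernoulli variable with that outcome as its parameter. If $\F$ is convex and $\X$ is finite, as for predictions issued to a fixed number of digits, part~(iv) at level $\alpha/|\X|$ gives
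\[
w(n)/128\le W_n\le\{4+\log(2|\X|/\alpha)\}\,w(n).
\]

We do not know whether the logarithm in part~(ii) is needed, and we do not determine the exact order of $W_n$ for convex classes on infinite sets. The band \eqref{eq:band} need not be easy to compute, and a band designed for a particular class can be narrower.

\section{Application: Assumptions on the calibration curve}
\label{sec:application}

Let $\X=[0,1]$, and suppose that $\F$ contains the diagonal. Call a prediction $x$ certified if $[L(x),U(x)]\subset[x-\epsilon,x+\epsilon]$. For an honest band, all certified predictions satisfy $|p(x)-x|\le\epsilon$ with probability at least $1-\alpha$. This is a local form of the inverted goodness-of-fit test of \citet{DDHPZ}.

Suppose that $p$ is the diagonal. If $\F$ has no spikes, Theorem~\ref{thm:dichotomy} and Markov's inequality show that $X_{n+1}$ is certified with probability at least $1-\alpha-o(1)$, uniformly in $P$. Now suppose that $\F$ has spikes of height $\epsilon$ whose stars are centred at the diagonal, and take any level-$\alpha$ tests of the hypotheses $|p(x)-x|>\epsilon$, $x\in\X$. Let $P$ be uniform on the points of an $(m,\epsilon,\eta)$-star with $\eta\le\epsilon$. By \eqref{eq:tv} and \eqref{eq:uniformstar} below, the tests certify $X_{n+1}$ with probability at most $\alpha+\{2n(1/m+\eta)\}^{1/2}$. Their worst-case power is therefore at most $\alpha$ at every sample size.

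An attraction of isotonicity is that it does not depend on the scale on which the predictions are expressed. Among assumptions with this property, there is essentially no other choice.

\begin{corollary}
\label{cor:ordinal}
Let $\F$ be a class of continuous functions from $[0,1]$ to $[0,1]$ such that $p\circ\phi\in\F$ for all $p\in\F$ and all increasing bijections $\phi$ of $[0,1]$. Then $W_n\to0$ if and only if every function in $\F$ is monotone. If $\F$ contains both the diagonal and a non-monotone function, it has spikes centred at the diagonal.
\end{corollary}

In particular, unimodality does not suffice. Nor does any bound greater than one on the total variation, since the diagonal can then be altered at a single point. Bounded variation does allow bounds on the average calibration error \citep{Ciosek2025}, which is thus a strictly easier task.

A parametric model need not suffice either. Let $\mathrm{logit}\,p$ be an arbitrary quadratic polynomial in $\mathrm{logit}\,x$ on $(0,1)$, a model of the type used by \citet{Nattino2014}. For distinct $z_1,\dots,z_m\in(0,\eta)$ with $\eta\le1/4$ and large $M$, the functions with $\mathrm{logit}\,q_i(x)=-M(\mathrm{logit}\,x-\mathrm{logit}\,z_i)^2$ form an $(m,1/4,\eta)$-star centred at the diagonal. These negative statements concern uniformity in $P$. They do not exclude bands that shrink for one fixed covariate distribution.

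On the positive side, an equicontinuous class on $[0,1]$ has no spikes, because two points of a large star are close together. A subset of a finite-dimensional linear space has none, because the matrix with entries $q_i(z_j)-p(z_j)$ is nonsingular if $m\eta\le\epsilon$. A finite union of classes without spikes has none, because many of the $q_i$ belong to the same class and one of them can serve as a new centre.

Finally, let $\F$ be the isotonic class. Let $g$ be the quantile function of $P$, and suppose that $d_P^2(p,q)\le1/t$. For $s<u<1-s$, the Cauchy--Schwarz inequality and \eqref{eq:basic} give
\[
q\{g(u)\}\le\frac1s\int_u^{u+s}q\{g(v)\}\,dv\le p\{g(u+s)\}+\sqrt{2/(ts)},
\]
and there is an analogous lower bound. Integration yields $w(t)\le4s+\sqrt{2/(ts)}$, so $w(t)\le6t^{-1/3}$. This order is attained when $p$ is the diagonal, $P$ is uniform on a fine grid in $[1/4,1/2]$, and the alternatives are raised to $x+s$ on $[x,x+s]$. By Theorem~\ref{thm:rates}(iv), $V_n$ has order $n^{-1/3}$. By part~(iii), another class with a modulus of the same order has $V_n\gtrsim n^{-1/9}$.

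\appendix

\section{Proofs and Technical Lemmas}

\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{lemma}{0}
\setcounter{equation}{0}

Let $K(a,b)=a\log(a/b)+(1-a)\log\{(1-a)/(1-b)\}$, with the usual conventions at the boundary. We use the convexity of $h^2(a,\cdot)$ and the standard inequalities
\begin{equation}
\label{eq:basic}
(a-b)^2/2\le h^2(a,b)\le|a-b|,\qquad h^2(a,b)\le K(a,b)/2 .
\end{equation}
Let $Q_{P,p}$ be the distribution of $(X_i,Y_i)_{i=1}^n$. The Hellinger affinity of $Q_{P,p}$ and $Q_{P,q}$ equals $\{1-d_P^2(p,q)\}^n$, so their total variation distance satisfies
\begin{equation}
\label{eq:tv}
\TV(Q_{P,p},Q_{P,q})\le\{2n\,d_P^2(p,q)\}^{1/2}.
\end{equation}
If $P$ is uniform on the points of an $(m,\epsilon,\eta)$-star with $\eta\le\epsilon$, then \eqref{eq:basic} gives
\begin{equation}
\label{eq:uniformstar}
d_P^2(p,q_i)\le1/m+\eta\qquad(i=1,\dots,m).
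\end{equation}
Every rate is continuous, satisfies $t\omega(t)\ge1$ for $t\ge1$, and obeys
\begin{equation}
\label{eq:rate}
\min(1,s/t)\,\omega(s)\le\omega(t)\qquad(s,t>0).
\end{equation}

All lower bounds rest on the following standard argument; compare \citet{Low1997}.

\begin{lemma}
\label{lem:lower}
Let $(L,U)$ be pointwise honest, $p\in\F$ and $x\in\X$. Let $Q$ be a finite mixture of distributions $Q_{P,q}$ with $q\in\F$ and $q(x)=v$. Then, under $Q_{P,p}$,
\[
\E\{U(x)-L(x)\}^+\ge\{1-2\alpha-\TV(Q_{P,p},Q)\}\,|v-p(x)| .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The interval $[L(x),U(x)]$ contains $v$ with probability at least $1-\alpha$ under $Q$, hence with probability at least $1-\alpha-\TV(Q_{P,p},Q)$ under $Q_{P,p}$. Under $Q_{P,p}$ it misses $p(x)$ with probability at most $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Fix $x_1,\dots,x_n$. The probability that $p\notin\mathcal C$ is the sum of $\ell_p(y)$ over all $y$ with $\ell_p(y)<\alpha\ell^*(y)/S$. This is at most $\alpha$, so the band is honest.

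We bound the size of $\mathcal C$ by a bracketing argument in the manner of \citet{WongShen1995}. Fix $\epsilon>0$ and a partition as in the definition of $N=N_n(\epsilon)$. Write $f_{qi}(1)=q(x_i)$ and $f_{qi}(0)=1-q(x_i)$. For a given cell, let $u_i(y)$ be the supremum of $f_{qi}(y)$ over that cell. Then $f_{qi}\le u_i\le f_{qi}+\epsilon$ for all $q$ in the cell. Summation over $y$ and over the cells gives $S\le N(1+2\epsilon)^n\le Ne^{2n\epsilon}$.

Let $\|\cdot\|$ be the Euclidean norm on $\real^{\{0,1\}}$. For $q$ in the cell, $\|\sqrt{u_i}-\sqrt{f_{qi}}\|^2\le2\epsilon$, and therefore
\[
2h^2\{p(x_i),q(x_i)\}=\|\sqrt{f_{pi}}-\sqrt{f_{qi}}\|^2\le2\|\sqrt{f_{pi}}-\sqrt{u_i}\|^2+4\epsilon .
\]
It follows that
\[
\sum_{y=0}^1\sqrt{f_{pi}(y)u_i(y)}
=\frac{1+u_i(0)+u_i(1)-\|\sqrt{f_{pi}}-\sqrt{u_i}\|^2}{2}
\le1+2\epsilon-\frac{h^2\{p(x_i),q(x_i)\}}2 .
\]
Call $q$ distant if $\sum_{i=1}^nh^2\{p(x_i),q(x_i)\}>R_n-1$. If the cell meets $\mathcal C$, then $\prod_iu_i(Y_i)\ge(\alpha/S)\ell_p(\mathcal Y)$. Apply Markov's inequality to $\{\prod_iu_i(Y_i)/\ell_p(\mathcal Y)\}^{1/2}$. A cell that contains a distant function thus meets $\mathcal C$ with probability at most $(S/\alpha)^{1/2}\exp\{2n\epsilon-(R_n-1)/2\}$. Hence $\mathcal C$ contains a distant function with probability at most
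\[
N^{3/2}\alpha^{-1/2}\exp\{3n\epsilon-(R_n-1)/2\}
=n^{-1}\exp\{\tfrac32(\log N+2n\epsilon-D_n)\}.
\]
The infimum of this bound over $\epsilon$ is $1/n$.

Now let the covariates be random, and let $\hat P$ be the empirical distribution of $X_1,\dots,X_{n+1}$. Since $h^2\le1$, any $q$ that is not distant satisfies $d_{\hat P}^2(p,q)\le R_n/n$. Outside an event of probability at most $1/n$, the width at $X_{n+1}$ is therefore at most $2\Delta_{\hat P,p,n/R_n}(X_{n+1})$, and it never exceeds one. By exchangeability,
\[
\E\,\Delta_{\hat P,p,n/R_n}(X_{n+1})=\E\int\Delta_{\hat P,p,n/R_n}\,d\hat P\le w(n/R_n,p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thinning}]
For $x\in A$ fix a function $q_x$ as in the definition of $A$. Let $k=\lceil\eta^2/(2r^2)\rceil$, and draw $Z_1,\dots,Z_k$ independently from $P$. Call $i$ good if $Z_i\in A$ and $\sum_{j\ne i}\{q_{Z_i}(Z_j)-p(Z_j)\}^2\le\eta^2$. Given $Z_i=x\in A$, this sum has expectation at most $(k-1)r^2<\eta^2/2$. By Markov's inequality, the expected number of good indices is at least $kP(A)/2$. Take a realization with at least this many good indices and keep only those.
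\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:modulus}]
If $\F$ has spikes of height $\epsilon$, then $w(t)\ge\epsilon$ for all $t$ by \eqref{eq:uniformstar}. Conversely, suppose that $w(t)>2\epsilon>0$ for all $t$. For each $t$ there are $P$ and $p$ with $P(\Delta_{P,p,t}>\epsilon)\ge\epsilon$. By \eqref{eq:basic}, Lemma~\ref{lem:thinning} applies with $r^2=2/t$ and $P(A)\ge\epsilon$. For any $\eta>0$ it gives an $(m,\epsilon,\eta)$-star with $m\ge\epsilon\eta^2t/8$. Since $t$ is arbitrary, $\F$ has spikes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Fix $x_1,\dots,x_n$ and $p\in\F$. Call a point $x$ undetermined by a set $T$ if some $q\in\F$ satisfies $|q-p|\le\eta$ on $T$ and $|q(x)-p(x)|>\epsilon$. Enlarging $T$ can only shrink the set of undetermined points.

Let $A$ be a nonempty subset of $\{x_1,\dots,x_n\}$, and draw $Z_1,\dots,Z_{2m}$ independently and uniformly from $A$. The indices $i$ for which $Z_i$ is undetermined by $\{Z_j\colon j\ne i\}$ give a star, so there are fewer than $m$ of them. By symmetry, $Z_{2m}$ is undetermined by the other draws with probability less than $1/2$. Hence some set of fewer than $2m$ points of $A$ leaves less than half of $A$ undetermined.

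Start with $A=\{x_1,\dots,x_n\}$ and repeat this step on the points that remain undetermined. After at most $\lceil\log_2n\rceil$ steps none is left. Allowing repetitions, we obtain a list of $2m\lceil\log_2n\rceil$ indices such that any $q\in\F$ within $\eta$ of $p$ at the listed points is within $\epsilon$ of $p$ at all $x_i$.

Encode $p$ by this list and by the integers $\lfloor p(x_j)/\eta\rfloor$ for the listed $j$. Each entry has at most $n(1+1/\eta)$ possible values. Two functions with the same code differ by less than $\eta$ at the listed points, and thus by at most $\epsilon$ at every $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Assume (i). For every $\epsilon>0$ there are $m$ and $\eta$ for which Lemma~\ref{lem:entropy} applies, so $\limsup_nD_n/n\le2\epsilon$. Hence $n/R_n\to\infty$, and (ii) follows from Theorem~\ref{thm:band} and Proposition~\ref{prop:modulus}. The implications from (ii) to (iii) and from (iii) to (iv) are immediate.

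Suppose that $\F$ has spikes of height $\epsilon$. Let $P$ be uniform on the points of an $(m,\epsilon,\eta)$-star with centre $p$ and $\eta\le\epsilon$. By Lemma~\ref{lem:lower}, \eqref{eq:tv} and \eqref{eq:uniformstar}, any pointwise honest band has
\[
\wid(P,p)\ge\bigl[1-2\alpha-\{2n(1/m+\eta)\}^{1/2}\bigr]\epsilon .
\]
Letting $m\to\infty$ and $\eta\to0$ proves the last assertion. In particular, (iv) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, parts (i) and (ii)]
If $d_P^2(p,q)\le1/(32n)$, then $\TV(Q_{P,p},Q_{P,q})\le1/4$ by \eqref{eq:tv}. As $\alpha\le1/4$, Lemma~\ref{lem:lower} shows that the expected width at $x$ is at least $\Delta_{P,p,32n}(x)/4$. Integration proves part~(i).

For part~(ii), put
\[
t=n/\log^2n\in[1,n],\qquad\epsilon=2\omega(t),\qquad m=\lceil4t\omega(t)\rceil\le5t\omega(t),\qquad\eta=\epsilon/m .
\]
We claim that $\F$ contains no $(m,\epsilon,\eta)$-star. Suppose that it does. Let $\tau_i=|q_i(z_i)-p(z_i)|>\epsilon$ and $M=\sum_i1/\tau_i<m/\epsilon$. Weight the points inversely to these heights, that is, let $P\{z_i\}=1/(M\tau_i)$. By \eqref{eq:basic}, $d_P^2(p,q_i)\le1/M+\eta\le2/M$ for all $i$. Consequently,
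\[
\omega(M/2)\ge w(M/2)\ge\sum_i\tau_iP\{z_i\}=m/M .
\]
Since $s\omega(s)$ is nondecreasing and $m/(2\epsilon)\ge t$, we obtain the contradiction
\[
\frac m2\le\frac M2\,\omega\Bigl(\frac M2\Bigr)\le\frac m{2\epsilon}\,\omega\Bigl(\frac m{2\epsilon}\Bigr)\le\frac m{2\epsilon}\,\omega(t)=\frac m4 .
\]

Thus Lemma~\ref{lem:entropy} applies. We have $1/\eta\le5n/2$, and for $n\ge3$ also $\lceil\log_2n\rceil\le2\log n$ and $n(1+1/\eta)\le n^4$. Hence $\log N_n(\epsilon)\le80n\omega(t)$ and $D_n\le84n\omega(t)$. Because $n\omega(t)\ge\log^2n\ge\log n\ge1$, it follows that $R_n\le c\,n\omega(t)$ with $c=255+\log(1/\alpha)$. Theorem~\ref{thm:band} and \eqref{eq:rate} now give
\[
\wid(P,p)\le2\,\omega\Bigl\{\frac1{c\,\omega(t)}\Bigr\}+\frac1n\le(2c+1)\,\omega\Bigl\{\frac1{\omega(t)}\Bigr\},
\]
where the last step also uses $1/n\le\omega(t)\le\omega\{1/\omega(t)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, part (iii)]
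\emph{The class.} For integers $k\ge1$ let
\[
\rho_k=4^{-k},\qquad t_k=\max\{t\colon\omega(t)\ge\rho_k\},\qquad d_k=\lceil6\rho_kt_k\rceil .
\]
Then $\omega(t_k)=\rho_k$ and $\rho_kt_k\ge1$, so $d_k\le7\rho_kt_k$. Let $\epsilon_k$ be the largest of the numbers $4^{-j}$, $j\ge1$, that does not exceed $\omega(1/\rho_k)$. Since $\omega(1/\rho_k)\ge\rho_k$, either $\epsilon_k=\rho_k$ or $\epsilon_k\ge4\rho_k$. In both cases,
\begin{equation}
\label{eq:height}
|\epsilon_k-2\rho_k|\ge\epsilon_k/2\ge\omega(1/\rho_k)/8 .
\end{equation}
For $x\in[0,1)$ let $\xi_k(x)\in\mathbb F_2^{d_k}$ consist of the first $d_k$ binary digits of $x$, with terminating expansions for dyadic numbers. For $a\in\mathbb F_2^{d_k}$ let $\sigma_a(x)=(-1)^{a\cdot\xi_k(x)}$ be the corresponding Walsh function. The class $\F$ consists of the functions
\[
p_{k,z,a}(x)=\begin{cases}2\rho_k,&x<z,\\ \epsilon_k,&x=z,\\ \rho_k\{2+\sigma_a(x)\},&x>z,\end{cases}
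\qquad k\ge1,\quad z\in[0,1],\quad a\in\mathbb F_2^{d_k}.
\]
We call $k$ the level of $p_{k,z,a}$. The choice $z=1$ gives the constant $2\rho_k$.

\emph{Lower bound on the width.} Given $n$, choose $k$ with $\rho_k\le\omega(n)\le4\rho_k$, so that $n\le t_k$. Let $p\equiv2\rho_k$. Let $P$ be uniform on $\{j2^{-g}\colon0\le j<2^g\}$, where $g\ge d_k$ and $2^g\ge8n$. The functions $\sigma_a$ are orthonormal in $L^2(P)$.

Let $Q$ be the uniform mixture over $a$ of the data distributions with regression function $\rho_k(2+\sigma_a)$ on all of $[0,1)$. We use the second moment method of \citet{IngsterSuslina2003}. Under $Q_{P,p}$, the product of the likelihood ratios of one observation for $a$ and for $a'$ has expectation $1+\lambda\int\sigma_a\sigma_{a'}\,dP$, where $\lambda=\rho_k/(2-4\rho_k)\le\rho_k$. The chi-squared divergence is therefore
\[
\chi^2(Q,Q_{P,p})=2^{-d_k}\{(1+\lambda)^n-1\}\le(e/64)^{\rho_kt_k}<1/16,
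\]
and $\TV(Q,Q_{P,p})\le\chi^2(Q,Q_{P,p})^{1/2}/2<1/8$.

Fix a support point $z$, and let $Q_z$ be the uniform mixture over $a$ of the distributions $Q_{P,p_{k,z,a}}$. Replace each outcome with $X_i<z$ by an independent Bernoulli variable with parameter $2\rho_k$. This operation leaves $Q_{P,p}$ unchanged and does not increase total variation. It turns $Q$ into a distribution that agrees with $Q_z$ on the event that no $X_i$ equals $z$. This event has probability at least $7/8$, so $\TV(Q_z,Q_{P,p})\le1/4$. By Lemma~\ref{lem:lower}, \eqref{eq:height} and \eqref{eq:rate}, any pointwise honest band has expected width at least
\[
\omega(1/\rho_k)/32\ge\omega\{4/\omega(n)\}/32\ge\omega\{1/\omega(n)\}/128
\]
at every support point $z$. This proves the bound on $V_n$.

\emph{Lower bound on the modulus.} Given $t\ge1$, choose $k$ with $\rho_k\le\omega(t)\le4\rho_k$. Let $P$ be uniform on $\{2^{-j}\colon1\le j\le d_k\}$, and let $e_j$ be the $j$th unit vector. On the support of $P$, the function $p_{k,0,e_j}$ differs from $p_{k,0,0}$ only at $2^{-j}$, and there by $2\rho_k$. Their squared Hellinger distance is at most $2\rho_k/d_k\le1/t_k\le1/t$. Hence $w(t)\ge2\rho_k\ge\omega(t)/2$.

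\emph{Upper bound on the modulus.} All values of all functions in $\F$ have the form $j4^{-k}$ with $j\in\{1,2,3\}$. Two such values $u>v$ satisfy $u/v\ge4/3$, so that
\[
h^2(u,v)\ge\frac{(\sqrt u-\sqrt v)^2}2=\frac{u-v}2\cdot\frac{\sqrt u-\sqrt v}{\sqrt u+\sqrt v}\ge\frac{u-v}2\,(2-\sqrt3)^2\ge\frac{u-v}{28}.
\]
Fix $t\ge1$, $P$ and $p=p_{k,z,a}$, and put $\delta=28/t$. Call $q\in\F$ admissible if $\int|q-p|\,dP\le\delta$. Every $q$ with $d_P^2(p,q)\le1/t$ is admissible. Let $\Delta'$ and $\Delta''$ be the pointwise suprema of $|q-p|$ over admissible functions of level different from $k$ and equal to $k$, respectively, where $\sup\emptyset=0$. Then $\Delta_{P,p,t}\le\Delta'+\Delta''$. We use two facts repeatedly. Any single point contributes at most $\delta$ to each of $\int\Delta'\,dP$ and $\int\Delta''\,dP$. Moreover, functions of level $l$ are bounded by $3\omega(1/\rho_l)$.

Consider $\Delta'$ first. Let $z^*$ be a point of largest mass in $\X\setminus\{z\}$, and let $\mu=P(\X\setminus\{z,z^*\})$. Let $q=p_{l,z',a'}$ be admissible with $l\ne k$, and put $\rho=\max(\rho_k,\rho_l)$. On $\X\setminus\{z,z'\}$, which has mass at least $\mu$, one of $p$ and $q$ is at least $\rho$ and the other is at most $3\rho/4$. Thus $\mu\rho\le4\delta$. If $\mu>0$, it follows that $|q-p|\le3\omega(1/\rho)\le3\omega\{\mu/(4\delta)\}$ everywhere. By \eqref{eq:rate}, $\mu\,\omega\{\mu/(4\delta)\}\le\omega\{1/(4\delta)\}$, whence
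\begin{equation}
\label{eq:piece1}
\int\Delta'\,dP\le2\delta+3\omega\{1/(4\delta)\}.
\end{equation}
This also holds if $\mu=0$.

Next consider $\Delta''$. Let $J$ be the set of $y\in[0,1]$ such that the open interval between $y$ and $z$ has mass at most $\delta/\rho_k$. This is a closed interval $[y_-,y_+]$ containing $z$. If $q=p_{k,z',a'}$, then $|q-p|=\rho_k$ strictly between $z$ and $z'$. Hence $z'\in J$ whenever $q$ is admissible. The set $J\setminus\{y_-,z,y_+\}$ has mass at most $2\delta/\rho_k$, so by \eqref{eq:rate},
\begin{equation}
\label{eq:piece2}
\int_J\Delta''\,dP\le3\delta+3\omega(1/\rho_k)\min(1,2\delta/\rho_k)\le3\delta+3\omega\{1/(2\delta)\}.
\end{equation}

To the left of $J$ we have $\Delta''=0$. To the right of $J$, an admissible $q=p_{k,z',a'}$ differs from $p$ exactly where $(a+a')\cdot\xi_k(x)=1$, and there by $2\rho_k$. Let $A=\{x>y_+\colon\Delta''(x)>0\}$. For each $x\in A$ there is thus a vector $b$ with $b\cdot\xi_k(x)=1$ such that $\{y\in A\colon b\cdot\xi_k(y)=1\}$ has mass at most $\delta/(2\rho_k)$. Pick a point of $A$, delete the corresponding set, and repeat with a remaining point. After a deletion, the digit vectors of all remaining points lie in the kernel of $b$, while that of the chosen point does not. Each deletion therefore lowers the dimension of their span, and $A$ is exhausted after at most $d_k$ deletions. Hence $P(A)\le d_k\delta/(2\rho_k)\le4\delta t_k$, and by \eqref{eq:rate},
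\begin{equation}
\label{eq:piece3}
\int_A\Delta''\,dP\le2\omega(t_k)\min(1,4\delta t_k)\le2\omega\{1/(4\delta)\}.
\end{equation}
Adding \eqref{eq:piece1}, \eqref{eq:piece2} and \eqref{eq:piece3} gives $w(t)\le140/t+8\omega(t/112)\le1036\,\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}, part (iv)]
Let $c\ge1$ and $p,q\in\F$. Then $q'=p+(q-p)/c$ belongs to $\F$, and $d_P^2(p,q')\le d_P^2(p,q)/c$ by convexity of $h^2(a,\cdot)$. Hence
\begin{equation}
\label{eq:scaling}
w(t/c)\le c\,w(t).
\end{equation}
Together with part~(i), this proves the lower bound.

Consider the band \eqref{eq:affine}. Condition on $z_1,\dots,z_{n+1}$ and on the assignment of positions, and write $p_j=p(z_j)$. The variables $Y'_j$, $j\ne i$, are then independent with means $p_j$. For any parameters $(a,b)$, the variable $T=\sum_{j\ne i}b_jY'_j-\Lambda_i(a,b,p)$ satisfies $\E e^{T/a}=1$ and $sp_i-B_{is}\le T-a\kappa$. By Markov's inequality,
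\[
\Prob(sp_i-B_{is}>au)\le e^{-\kappa-u}\qquad(u\ge0).
\]
The case $u=0$ shows that the band is pointwise honest. Integration over $u$ gives $\E(sp_i-B_{is})^+\le a$, and thus
\[
\E(B_{is}-sp_i)^+\le\E(B_{is}-sp_i)+a=\max_{q\in\mathcal T}G_{is}(a,b;p,q).
\]
The positive part of the width at position $i$ is at most $\sum_s(B_{is}-sp_i)^+$. Given the multiset of $X_1,\dots,X_{n+1}$, the position of $X_{n+1}$ is uniformly distributed. The conditional mean width is therefore at most the value of \eqref{eq:program} divided by $n+1$.

It remains to bound the infimum of \eqref{eq:program}. We use the minimax theorem of \citet{Sion1958}: if a real function on a product of two convex sets is continuous, convex in the first argument and concave in the second, and if the second set is compact, then the infimum over the first argument and the supremum over the second commute. Apply it to
\[
\Phi=\sum_{i,s}G_{is}(a^{is},b^{is};p,q^{is}).
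\]
This function is continuous. It is convex in the parameters, because $\Lambda_i$ is the perspective of a cumulant generating function. It is concave in $(p,(q^{is})_{i,s})$ on the compact convex set $\mathcal T^{2n+3}$. So we may first minimize over the parameters. Since $\inf_{v\in\real}\{\log(1-q_j+q_je^v)-vp_j\}=-K(p_j,q_j)$,
\[
\inf_{a,b}G_{is}(a,b;p,q)=s(q_i-p_i)+\inf_{a>0}a\Bigl\{\kappa+1-\sum_{j\ne i}K(p_j,q_j)\Bigr\}.
\]
This equals $s(q_i-p_i)$ if $\sum_{j\ne i}K(p_j,q_j)\le\kappa+1$, and $-\infty$ otherwise. In the first case, \eqref{eq:basic} gives
\[
\sum_{j=1}^{n+1}h^2(p_j,q_j)\le\frac{\kappa+1}2+1<\frac{\kappa+4}2 .
\]
The strict inequality persists when $p$ and the finitely many $q^{is}$ are approximated by vectors that come from $\F$. Taking $P$ to be the empirical distribution of $z_1,\dots,z_{n+1}$ in the definition of $w$, we find that the infimum of \eqref{eq:program} is at most $2(n+1)\,w\{2n/(\kappa+4)\}$. With \eqref{eq:scaling} we conclude that
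\[
V_n\le2w\{2n/(\kappa+4)\}\le(\kappa+4)\,w(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordinal}]
Suppose that all functions in $\F$ are monotone. Consider an $(m,\epsilon,\epsilon/2)$-star with $z_1<\dots<z_m$. For $1<i<m$, the value of $q_i$ at $z_i$ lies between its values at $z_{i-1}$ and $z_{i+1}$, and the same holds for $p$. Hence $\epsilon<|p(z_{i+1})-p(z_{i-1})|+\epsilon/2$. Summation gives $m\le2+4/\epsilon$. Thus $\F$ has no spikes, and $W_n\to0$ by Theorem~\ref{thm:dichotomy}.

Now let $f\in\F$ be non-monotone. By continuity, there are $a<b<c$ in $(0,1)$ with $f(a)=f(c)\ne f(b)$. Put $v=f(a)$ and $\epsilon=|f(b)-v|/2$. Given $m$ and $\eta\le\epsilon$, choose $z_1<\dots<z_{m+1}$ in $(0,1)$ within $\eta/2$ of $v$. For each $i$, choose an increasing bijection $\phi_i$ of $[0,1]$ that maps $z_i$ to $b$, the smaller $z_j$ close to $a$, and the larger $z_j$ close to $c$. This can be done so that $q_i=f\circ\phi_i$ is within $\eta/2$ of $v$ at all $z_j$ with $j\ne i$. Then $z_1,\dots,z_m$ and $q_1,\dots,q_m$ form an $(m,\epsilon,\eta)$-star with centre $q_{m+1}$. The diagonal is also a centre if it belongs to $\F$. By Theorem~\ref{thm:dichotomy}, $W_n\ge(1-2\alpha)\epsilon$ for all $n$.
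\end{proof}

\end{document}
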